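# Optimal accuracy of non-randomised inference for sums of means of lattice-valued random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals for a sum or difference of binomial proportions have oscillating coverage, with errors typically of size $n^{-1/2}$. We determine how much of this error is unavoidable when randomisation is ruled out. The data are $k\ge2$ independent samples from lattice exponential families, of total size $n$. The parameter is a smooth function of the $k$ means, such as a sum, difference, ratio or odds ratio. Procedures may depend only on the sample totals, and errors are measured uniformly over a compact set of parameter values. We show that the smallest possible coverage error of a one-sided limit is of exact order $n^{-k/2}$, and that of an efficient two-sided interval is $n^{-k+o(1)}$. The level of a test can be matched to within any power of $n^{-1}$. The optimal procedures are monotone in the data, lie within $O(n^{-1})$ of the Wald limits, and need no arithmetic condition on the sample sizes. In particular, an exact interval for the difference of two proportions can have coverage error $O(n^{\delta-2})$ for any $\delta>0$, although individual sample points have probability of order $n^{-1}$.

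**Keywords:** confidence interval; continuity correction; coverage error; difference of binomial proportions; discrepancy; Edgeworth expansion; noise shaping; randomised test.

## 1. Introduction

### 1.1. Background: The effect of discreteness on coverage

The Edgeworth expansion for the mean of one lattice sample contains a discontinuous term of size $n^{-1/2}$ (Esseen [11]). This term reappears in the coverage of the standard intervals for a binomial proportion [6, 14], and the bootstrap does not remove it [20]. It arises because each likely value of the sample total has probability of order $n^{-1/2}$.

Decrouez and Hall [8] asked whether the effect must persist when there are several samples. They considered a sum of means, standardised by its true variance. They proved that the discontinuous term is $o(n^{-1/2})$ under an arithmetic condition on the ratio of two sample sizes. It is $O(n^{\delta-1})$, for all $\delta>0$, if that ratio is very close to an irrational number of type 1. Related results for sums with irrational weights are given by Bobkov [4] and by Dolgopyat and Fernando [10].

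These results describe the distribution of one statistic. Behind them lies the question of how accurate inference from lattice data can be. In that question the variance is unknown, the sample sizes are arbitrary, and any function of the sufficient statistic may be used.

### 1.2. Contributions of this paper

We answer the question for $k\ge2$ samples. The answer depends on the form of the inference.

| Procedure | Attainable error | Lower bound |
|---|---|---|
| One-sided limit (Theorem 1) | $n^{-k/2}$ | $n^{-k/2}$ |
| Two-sided interval (Theorem 2) | $n^{\delta-k}$, any $\delta>0$ | $(n\log n)^{-k}$ |
| Test (Theorem 3) | $n^{-\kappa}$, any $\kappa$ | |

The largest atom of the data has size $n^{-k/2}$. It is therefore the true obstacle for one-sided limits, but not for intervals or tests.

The upper bounds hold for all comparable sample sizes, including equal ones. For binomial samples the procedures can also be made exact, meaning never anti-conservative (Section 2.4). Theorem 4 shows that conventional limits do not attain the optimal rate under the choices of sample size, such as ratio $2^{1/2}$, that are most favourable in [8].

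Our upper bounds are existence theorems. The constants in them are large, and we make no claim about performance in small samples.

### 1.3. Practical motivation

The comparison of two proportions has long seemed to force a choice between randomisation and conservatism.

Auxiliary randomisation gives exact levels in many lattice problems (Stevens [21], Tocher [23]), but two analysts then draw different conclusions from the same data. Methods that use the order of the observations [9, 17] have the same defect once the data are permuted; see Thulin [22].

Exact non-randomised methods, which go back to Barnard [2], guarantee at least the nominal coverage. See Wang [24], Peer and Azriel [18], and the survey by Fay and Hunsberger [12]. We know of no earlier result that identifies how small their excess coverage can be. The theorems below do so, and show that Barnard's requirement of monotonicity in the data does not affect the answer.

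## 2. Main results

### 2.1. One-sided confidence limits

Let $k\ge2$ independent samples be given. The $j$th consists of $n_j$ independent observations from a natural exponential family on the integers, with maximal span 1. Its mean $\mu_j$ ranges over an open interval $\mathcal M_j$, and its variance is $v_j=v_j(\mu_j)$. The Bernoulli, Poisson and geometric families are examples.

Put $n=\sum_jn_j$ and $w_j=n_j/n$, and assume that $\min_jw_j\ge w_0$ for a fixed $w_0>0$. Write $T=(T_1,\dots,T_k)$ for the sample totals and $\bar X=(T_j/n_j)_j$ for the sample means.

The parameter of interest, $\theta=\theta(\mu)$, is infinitely differentiable on $\mathcal M=\prod_j\mathcal M_j$, and its first partial derivatives do not vanish. After changing the signs of some samples we may assume that these derivatives are positive. Define
$$
\sigma^2(\mu)=\sum_{j=1}^k(\partial_j\theta)^2v_j/w_j,\qquad \hat\theta=\theta(\bar X),\qquad\hat\sigma=\sigma(\bar X).
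$$

Fix $\alpha\in(0,1)$ and a compact box $K\subset\mathcal M$ with nonempty interior. Put $z_\alpha=\Phi^{-1}(1-\alpha)$. All statements refer to sufficiently large $n$. Constants may depend on the model, $\theta$, $K$, $w_0$, $\alpha$ and the exponents $\delta$ and $\kappa$ below, but not on the sample sizes.

A *limit* is a non-random function $L=L(T)$, which may depend on $K$ and the sample sizes. It is *monotone* if it is strictly increasing in each $T_j$. The limits that we construct satisfy, for the appropriate $z$,
$$
\big|L-(\hat\theta-z\hat\sigma n^{-1/2})\big|\le Cn^{-1}\quad\text{whenever }\bar X\in K. \tag{2.1}
$$

**Theorem 1.** (i) *There is a monotone limit $L$, satisfying (2.1) with $z=z_\alpha$, such that*
$$
\sup_{\mu\in K}\big|P_\mu(L\le\theta)-(1-\alpha)\big|\le Cn^{-k/2}. \tag{2.2}
$$
(ii) *Let $L$ be any sequence of limits such that $L-\theta=O_p(n^{-1/2})$ at some interior point $\mu^0$ of $K$. Then the left-hand side of (2.2) is at least $cn^{-k/2}$, for some $c>0$.*

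The condition in (ii) excludes useless limits, such as those taking only the values $\pm\infty$.

### 2.2. Two-sided confidence intervals

**Theorem 2.** *Put $z=z_{\alpha/2}$.* (i) *For each $\delta>0$ there are monotone limits $L_-<L_+$, satisfying (2.1) with $z$ and $-z$ respectively, such that*
$$
\sup_{\mu\in K}\big|P_\mu(L_-\le\theta<L_+)-(1-\alpha)\big|\le Cn^{\delta-k}, \tag{2.3}
$$
*and, uniformly in $\mu\in K$,*
$$
E_\mu(L_+-L_-)=2z\sigma n^{-1/2}+O(n^{\delta-3/2}). \tag{2.4}
$$
(ii) *Let $L_\pm$ be any limits such that $L_\pm=\hat\theta\pm z\hat\sigma n^{-1/2}+o_p(n^{-1/2})$ at some interior point of $K$. Then the left-hand side of (2.3) is at least $c(n\log n)^{-k}$, for some $c>0$. This is so whichever endpoints are included in the interval.*

As $\theta$ increases, sample points enter the acceptance region on one side and leave it on the other. Each of these events changes the coverage by far more than $n^{\delta-k}$. We arrange that they occur in simultaneous batches whose probabilities cancel for all values of the nuisance parameters. The interval is half-open so that the cancellation also holds at the points where the batches occur.

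Formula (2.4) shows that the accuracy is not obtained by widening the interval. A continuity correction would add a term of order $n^{-1}$ to its length.

### 2.3. Hypothesis tests

**Theorem 3.** *For each $\theta_0$ and $\kappa>0$ there is a monotone limit $L$, satisfying (2.1) with $z=z_\alpha$, such that, uniformly in $\mu\in K$,*
$$
P_\mu(L>\theta_0)=\alpha+O(n^{-\kappa})\ \text{ if }\theta(\mu)=\theta_0,\qquad
P_\mu(L>\theta_0)\le\alpha+O(n^{-\kappa})\ \text{ if }\theta(\mu)<\theta_0 .
$$

Thus a $2\times2$ table admits a non-randomised test that is similar to any prescribed order. Its critical region is a staircase lying within a bounded number of lattice steps of that of the Wald test.

### 2.4. Exact procedures for binomial proportions

**Corollary.** *Suppose that the observations are Bernoulli and $\theta$ is linear. Then the procedures in Theorems 1(i) and 2(i) can be chosen to have, in addition, coverage at least $1-\alpha$ for every $\mu\in[0,1]^k$. The test in Theorem 3 can be chosen to have size at most $\alpha$ on the whole of $\{\mu\in[0,1]^k:\theta(\mu)\le\theta_0\}$.*

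### 2.5. Comparison with the choice of sample sizes

A number $\rho_0$ is badly approximable if $\inf q^2|\rho_0-p/q|>0$, the infimum being over all fractions. Quadratic irrationals have this property.

**Theorem 4.** *Take two Bernoulli samples and $\theta=\mu_1+\mu_2$. Suppose that $n_1/n_2=\rho_0+O(n^{-1/2})$, where $\rho_0$ is badly approximable. Assume that, for $\bar X\in K$,*
$$
L=\hat\theta-z\hat\sigma n^{-1/2}+n^{-1}a(\bar X),
$$
*where $z\ne0$ is fixed and $a=a_n$ and its first two derivatives are uniformly bounded. Then the left-hand side of (2.2) is at least $cn^{-3/4}$.*

This class contains the Wald, score and likelihood ratio limits and their Cornish–Fisher corrections. So the rate $n^{\delta-1}$ of [8] does not pass from the standardised sum to these limits. Estimating the variance tilts the boundary of the acceptance region, and at some parameter values its slope becomes a fraction with a small denominator.

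### 2.6. Outline of the method

The upper bounds are proved in three stages.

First we construct a randomised limit that is accurate to any order. The correction of coverage, one order at a time, follows Withers [25] and Hall and Martin [16]. The parity argument for intervals resembles that of Hall [15].

Next we remove the randomisation at the cost of a bounded number of atoms. This uses iterative rounding in the manner of Beck and Fiala [3], and Banaszczyk's form [1] of the Steinitz lemma.

Finally we reduce the error below one atom, by passing it from block to block along the boundary of the acceptance region. This is a form of noise shaping (Daubechies and DeVore [7]). The closest earlier result that we know is due to Güntürk and Li [13], who used noise shaping to approximate smooth functions by Bernstein polynomials with coefficients $\pm1$. Their signs are scattered over the whole sample space. Ours must be confined to a thin curved layer, must define monotone sets, and must be nested as $\theta$ varies.

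## 3. Proofs

### 3.1. Notation and preliminaries

Put $H=n^{1/2}$ and $h=1/H$. For $x\in\mathbb R^k$ write $x=(x_1,x')$ and $\bar x=(x_j/n_j)_j$. Let $e_j$ be the unit vectors. Fix $\kappa\ge k$.

*Extension of $\theta$.* Take a compact box $K'\subset\mathcal M$ containing $K$ in its interior. Take a smooth map $\Pi(y)=(\Pi_j(y_j))_j$ from $\mathbb R^k$ into $K'$ that equals the identity near $K$, with each $\Pi_j'$ compactly supported and $0\le\Pi_j'\le1$. Unless $\theta$ is linear, replace it by
$$
\theta\{\Pi(y)\}+\sum_j\{y_j-\Pi_j(y_j)\}.
$$
Nothing changes near $K$. Now $\theta$ is defined on $\mathbb R^k$, its derivatives of each positive order are bounded, and $\partial_j\theta\ge2c_0$ for some $c_0>0$.

*Local expansion.* Apply the local Edgeworth expansion for lattice sums [19, Chapter VII] to each $T_j$. It is uniform in $\mu\in K$, because there the cumulants are bounded, the variances are bounded below, and the characteristic functions are bounded away from 1 in modulus on $\epsilon\le|t|\le\pi$.

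Taking enough terms, and using Chernoff's bound when $|x-ET|>H\log n$, we obtain
$$
\sum_{x\in\mathbb Z^k}|P_\mu(T=x)-f_\mu(x)|=O(n^{-\kappa}),\qquad f_\mu(x)=g\{H(\bar x-\mu);h\}\prod_j(H/n_j). \tag{3.1}
$$
Here $g(\zeta;h)$ is the $\mathrm N\{0,\operatorname{diag}(v_j/w_j)\}$ density multiplied by a polynomial in $(\zeta,h)$. The polynomial equals 1 when $h=0$, and its coefficients are smooth in $(\mu,w)$. Moreover $\int g\,d\zeta=1$ and $g(-\zeta;-h)=g(\zeta;h)$. Consequently
$$
|\partial^\beta f_\mu(x)|\le C_\beta H^{-k-|\beta|}\exp(-c|x-ET|^2/n). \tag{3.2}
$$
The same local expansion gives
$$
P_\mu(T=x)\ge cn^{-k/2}\quad\text{if }x\in\mathbb Z^k\text{ and }\bar x-\mu=O(h). \tag{3.3}
$$

*Splines.* Fix an integer $\nu\ge2\kappa$. Let $B$ be the density of a sum of $\nu$ independent uniform variables on $[-\frac12,\frac12]$. Its Fourier transform has zeros of order $\nu$ at the nonzero multiples of $2\pi$. By Poisson summation, $\sum_iq(i)B(u-i)=\int q(y)B(u-y)\,dy$ for polynomials $q$ of degree less than $\nu$. Taylor's formula then gives
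$$
\Big|\sum_{i\in\mathbb Z}F(i)B(u-i)-\int F(y)B(u-y)\,dy\Big|\le C\sup_{|y-u|\le\nu}|F^{(\nu)}(y)|. \tag{3.4}
$$
The analogous bound holds in $k$ variables for the product kernel $B_k$.

### 3.2. A randomised limit

Consider functions
$$
\ell(y;h)=\theta(y)+\sum_{l=1}^{l_0}h^la_l(y),\qquad\tau(x)=n\,\ell(\bar x;h),
$$
where each $a_l$ is a smooth function of $\Pi(y)$ and $w$. For large $n$,
$$
c_0\le\partial_j\tau\le C_0,\qquad|\partial^\beta\tau|\le C_\beta n^{1-|\beta|}\quad(|\beta|\ge1),
$$
with $C_0$ independent of the $a_l$. Define $\omega(x',t)$ by $\tau\{\omega(x',t),x'\}=t$. It also satisfies $|\partial^\beta\omega|\le C_\beta n^{1-|\beta|}$.

Put $\gamma=c_0/(4\nu)$. Let $U$ have density $B_k$. Independently, let $V+\frac12$ be a sum of $\nu-1$ independent uniform variables on $[-\frac12,\frac12]$, and write $F_V$ for the distribution function of $V$. Then $F_V(u)-F_V(u-1)=B(u)$. Define
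$$
J=\lceil\tau(x+U)/\gamma\rceil,\qquad
\pi_t(x)=P\{\gamma(J+V)\le t\}=\sum_iB(t/\gamma-i)\,P\{\tau(x+U)\le\gamma i\}.
$$
The randomised limit is $\gamma(J+V)/n$, evaluated at $x=T$.

To describe its distribution, let $V^+$ have density $B$ and be independent of $U$. Put $U/w=(U_j/w_j)_j$ and
$$
\Lambda(\zeta;h)=\frac{\ell(\mu+h\zeta+h^2U/w;h)+h^2\gamma V^+-\theta(\mu)}h,\qquad
G(s,h)=E\int1\{\Lambda\le s\}\,g(\zeta;h)\,d\zeta .
$$
We allow $h$ to be negative in these formulae, and define $\Gamma(s,h)=G(s,h)+G(-s,-h)-1$.

**Lemma 1.** *The following hold uniformly in $\mu\in K$.*

(i) *Uniformly in $t\in\mathbb R$,* $\ \sum_x\pi_t(x)f_\mu(x)=G\{h(t-n\theta),h\}+O(n^{-\kappa})$.

(ii) *With $z=z_\alpha$, we can choose $a_1=-z\,\sigma\circ\Pi$ and $a_2,a_3,\dots$ so that $G(0,h)=1-\alpha+O(n^{-\kappa})$.*

(iii) *With $z=z_{\alpha/2}$, we can instead choose $a_1=-z\,\sigma\circ\Pi$ and $a_2,a_3,\dots$ so that $\Gamma(0,h)=1-\alpha+O(n^{-\kappa})$ and $\partial_s\Gamma(0,h)=O(n^{-\kappa})$.*

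*Proof.* Put $G_0(t)=\int1\{\tau(y)\le t\}(f_\mu*B_k)(y)\,dy$. By (3.2) and the $k$-variate form of (3.4),
$$
\sum_xf_\mu(x)P\{\tau(x+U)\le t\}=G_0(t)+O(h^\nu).
$$
The integral defining $G_0$ is over $y_1\le\omega(y',t)$. Differentiating it gives $G_0^{(j)}=O(h^j)$ for each $j$, uniformly in $t$. A second use of (3.4) yields
$$
\sum_x\pi_t(x)f_\mu(x)=EG_0(t-\gamma V^+)+O(h^\nu).
$$
A change of variable turns this into (i).

The function $\Lambda$ extends smoothly to $h=0$, where it equals $\nabla\theta(\mu)\cdot\zeta+a_1(\mu)$. Its derivatives grow at most polynomially in $\zeta$, and $\partial\Lambda/\partial\zeta_1\ge c_0$ for small $|h|$. Solving $\Lambda=s$ for $\zeta_1$, we see that $G$ is infinitely differentiable in $(s,h,\mu,w)$ for small $|h|$ and $\mu$ near $K'$. For $\mu\in K$ we have $G(s,0)=\Phi(z+s/\sigma)$.

The same argument shows that $G$ is smooth in $\epsilon$ when $\epsilon\,a(\mu+h\zeta+h^2U/w)$ is added to $\Lambda$. Take $\epsilon=h^l$, where $l\ge1$. It follows that adding $h^{l+1}a$ to $\ell$ changes $G$, for $\mu\in K$, by
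$$
-h^la(\mu)\,\sigma^{-1}\phi(z+s/\sigma)+O(h^{l+1}). \tag{3.5}
$$
This expansion may be differentiated in $s$.

Suppose that $G(0,h)=1-\alpha+O(h^l)$ on $K$. Let $E_l(\mu,w)$ be the Taylor coefficient of $h^l$ in $G(0,h)$. By (3.5), the choice $a_{l+1}=\{\sigma E_l/\phi(z)\}\circ\Pi$ reduces the error to $O(h^{l+1})$. Induction gives (ii).

For (iii), note that $\Gamma(0,0)=1-\alpha$ and $\Gamma(-s,-h)=\Gamma(s,h)$. Thus $\Gamma(0,h)$ is even in $h$ and $\partial_s\Gamma(0,h)$ is odd. Suppose that both errors in (iii) are $O(h^l)$.

- If $l$ is even, only $\Gamma(0,h)$ can contain a term in $h^l$. By (3.5), adding $h^{l+1}a$ changes its coefficient by $-2a\phi(z)/\sigma$.
- If $l$ is odd, only $\partial_s\Gamma(0,h)$ can contain such a term, and its coefficient changes by $2az\phi(z)/\sigma^2$.

Since $z>0$, the term can be removed in either case. Induction gives (iii). $\square$

### 3.3. Removing the randomisation

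**Lemma 2.** (i) *Let $Z_1,\dots,Z_N$ be random sequences with zero mean, all of whose coordinates lie in $[-1,1]$. Then each $Z_b$ has a possible value $z_b$ such that $|\sum_bz_{b,j}|\le2j$ for all $j\ge1$.*

(ii) *Any finite family of sequences with zero sum and with coordinates in $[-2,2]$ can be ordered so that the $j$th coordinate of every partial sum is at most $Cj^3$ in absolute value. Here $C$ is an absolute constant.*

*Proof.* (i) The bound is trivial for $j\ge N$, so we keep only the first $N$ coordinates. For each $b$, write $0$ as a finite convex combination of values of $Z_b$. Call $b$ undecided if its combination has at least two terms.

If more than $j$ indices are undecided, the weights can be moved, keeping the first $j$ coordinates of the total fixed, until one more weight vanishes. Repeat until at most $j$ indices are undecided. Do this for $j=N-1,\dots,0$ in turn. The $j$th coordinate of the total is still zero when at most $j$ indices are undecided, and afterwards it changes by at most $2j$.

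(ii) We use the following consequence of Banaszczyk's permutation lemma ([1]; see also [5, Lemma 1.4]).

> Let $\mathcal H_1\subset\mathcal H_2\subset\mathcal H_3$ be Hilbert spaces with Hilbert–Schmidt inclusions. Any finite family in the unit ball of $\mathcal H_1$ with zero sum can be ordered so that the $\mathcal H_3$-norms of all partial sums are bounded by a constant depending only on the two Hilbert–Schmidt norms.

Apply it with $\|u\|_{\mathcal H_i}^2=\sum_jj^{-2i}u_j^2$. $\square$

Write $\|\psi\|$ for the largest supremum norm of a derivative of $\psi$ of order at most $5k$.

**Lemma 3.** *Let $1\le R\le H$. There is a function $\lambda:\mathbb Z^k\to\mathbb R$ with the following properties.*

(i) $|\lambda-\tau|\le C$, *and* $\lambda(x+e_j)-\lambda(x)\ge c_0/2$ *for all $x$ and $j$.*

(ii) *Put $\Delta_t(x)=1\{\lambda(x)\le t\}-\pi_t(x)$. For all $t\in\mathbb R$ and $d\in\mathbb Z^{k-1}$, and all smooth $\psi(y,s)$ vanishing when $|y|_\infty\ge1$,*
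$$
\Big|\sum_x\Delta_t(x)\,\psi\{x'/R-d,\ \tau(x)-t\}\Big|\le C\|\psi\|. \tag{3.6}
$$

*Proof. Step 1: A slowly varying version of $U$.* Let $\Theta:\mathbb R^k\to[0,1]$ be Lipschitz, equal to 1 on $[0,1]^k$ and zero outside $(-\frac12,\frac32)^k$. Let $D$ be a large integer. For $b\in\mathbb Z^k$, call $\{x\in\mathbb Z^k:\Theta(x/D-b)\ne0\}$ the $b$th patch. Patches whose indices are distinct but congruent modulo 2 are disjoint.

Attach to each patch an array $\xi_b=(\xi_{bjl})_{j\le k,\,l\le\nu}$ of uniform variables on $[0,1]$, all of them independent. With $\langle\cdot\rangle$ denoting distance to the nearest integer, put
$$
U_j(x)=\sum_{l=1}^\nu\Big\{2\Big\langle\sum_b\Theta(x/D-b)\,\xi_{bjl}\Big\rangle-\tfrac12\Big\},\qquad J(x)=\lceil\tau\{x+U(x)\}/\gamma\rceil .
$$
For each $x$, one of the weights $\Theta(x/D-b)$ equals 1, so the inner sum is uniform modulo 1. Hence $U(x)$ has density $B_k$.

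For all values of the $\xi_b$ we have $|U(x+e_j)-U(x)|\le C/D$. Fix $D$ so large that $\tau\{x+U(x)\}$ increases by at least $3c_0/4$ when $x$ is replaced by $x+e_j$.

We shall choose values for the $\xi_b$, and numbers $V(x)$ in the support of $V$, and put $\lambda(x)=\gamma\{J(x)+V(x)\}$. Whatever the choices,
$$
|\lambda(x)-\tau\{x+U(x)\}|\le\gamma\nu/2=c_0/8.
$$
This proves (i). Moreover, with $J$ as in Section 3.2,
$$
\begin{aligned}
\Delta_t(x)={}&\sum_iB(t/\gamma-i)\big[1\{J(x)\le i\}-P(J\le i)\big]\\
&+\big[1\{V(x)\le t/\gamma-J(x)\}-F_V\{t/\gamma-J(x)\}\big].
\end{aligned} \tag{3.7}
$$

We use one remark twice. Given a fixed bounded box in $\mathbb R^k$, let $\varphi_1,\varphi_2,\dots$ be the real trigonometric system on a larger cube. Order it by the size of the frequency, and normalise so that $|\varphi_j|\le1$. On the box, any translate of $\psi$ has an expansion in this system with coefficients $O(\|\psi\|j^{-5})$. So a signed measure on the box whose integral against $\varphi_j$ is $O(j^3)$ has integral $O(\|\psi\|)$ against every translate of $\psi$.

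*Step 2: Choice of the $\xi_b$.* Treat the $2^k$ classes of indices modulo 2 in turn. Suppose that the earlier classes have been fixed, and let probabilities be conditional on them. For $b$ in the current class and $x$ in the $b$th patch, put
$$
Z_{b,i}(x)=P\{J(x)\le i\mid\xi_b\}-P\{J(x)\le i\}.
$$
This is a function of $\xi_b$ with zero mean. It vanishes unless $|\gamma i-\tau(Db)|\le C$.

Group the patches of the class according to the value $(d,u)$ of $(\lfloor Db'/R\rfloor,\lfloor\tau(Db)\rfloor)$. Each group is finite and involves boundedly many $i$. For its points $x$, the vector $(x'/R-d,\tau(x)-u)$ lies in a fixed box.

Within a group, apply Lemma 2(i) to the bounded arrays
$$
\sum_xZ_{b,i}(x)\,\varphi_j\{x'/R-d,\tau(x)-u\},
$$
indexed by $(i,j)$ and listed in order of increasing $j$. We obtain values of the $\xi_b$ for which the $(i,j)$ entry of the sum over the group is $O(j)$. By the remark, for each $i$ the group has integral $O(\|\psi\|)$ against the test function in (3.6).

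Over the $2^k$ stages the $Z_{b,i}(x)$ add up to $1\{J(x)\le i\}-P(J\le i)$. For given $t$ and $d$, only boundedly many values of $i$, and boundedly many groups, contribute. Hence the first term in (3.7) satisfies (3.6).

*Step 3: Choice of the $V(x)$.* Consider the finite set $\{x:J(x)=i,\ \lfloor x'/R\rfloor=d\}$, and let $N'$ be its size. Attach to each of its points the sequence $(\varphi_j\{x'/R-d,\tau(x)-\gamma i\})_j$. Subtract the average of these sequences, and order the set as in Lemma 2(ii). Give the $l$th point the value $V(x)=F_V^{-1}\{(l-\frac12)/N'\}$.

For each $v$, the points with $V(x)\le v$ form an initial segment whose length is within 1 of $N'F_V(v)$. Therefore the sum over the set of $[1\{V(x)\le v\}-F_V(v)]\varphi_j$ is $O(j^3)$.

For given $t$ and $d$, only boundedly many of these sets contribute to the second term in (3.7). By the remark, that term also satisfies (3.6). $\square$

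Fix $S$ so large that $1\{\lambda(x)\le t\}$ and $\pi_t(x)$ are both 0 or both 1 when $|\tau(x)-t|\ge S-1$. Only values of $\psi$ with $|s|\le S$ matter in (3.6), so $\psi$ may be a polynomial in $s$.

Let $\chi\ge0$ be smooth, supported in $(-1,1)^{k-1}$, and such that $\sum_d\chi(y-d)=1$. Given $t$, we use the coordinates $y=x'/R$ and $s=\tau(x)-t$. In these coordinates $f_\mu$ becomes $F(y,s)=f_\mu\{\omega(Ry,t+s),Ry\}$. By (3.2) and the bounds on $\omega$,
$$
|\partial^\beta F(y,s)|\le C_\beta H^{-k}(R/H)^{|\beta|}\exp(-c|Ry-ET'|^2/n). \tag{3.8}
$$

### 3.4. Reducing the error below one atom

Fix $\eta\in(0,\frac12)$ and an integer $r\ge(4k+2\kappa)/\eta$. Take $\nu\ge2r+4$ in the preceding sections. Let $\lambda$ be given by Lemma 3 with $R=H^{1-\eta}$.

**Lemma 4.** *Let $M$ be a sufficiently large constant and $t_0$ any real number. Put $N=R^{k-1}/M$ and $t_m=t_0+m/N$. There is a function $\tilde\lambda:\mathbb Z^k\to\{t_m:m\in\mathbb Z\}$ such that $|\tilde\lambda-\lambda|\le2/N$ and, uniformly in $m$ and $\mu\in K$,*
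$$
\sum_x\big[1\{\tilde\lambda(x)\le t_m\}-\pi_{t_m}(x)\big]f_\mu(x)=O(n^{-\kappa}). \tag{3.9}
$$

*Proof. Step 1: Reduction to a choice of signs.* Fix $m$. Put $t=t_m$, $t^\pm=t\pm1/(2N)$ and $W=\{x:t^-<\lambda(x)\le t^+\}$. As $m$ varies, the sets $W$ partition $\mathbb Z^k$.

For $x\in W$ we shall choose $\varepsilon_x=\pm\frac12$. We put $\tilde\lambda(x)=t_m$ if $\varepsilon_x=\frac12$, and $\tilde\lambda(x)=t_{m+1}$ otherwise. Whatever the choices made for other values of $m$,
$$
1\{\tilde\lambda(x)\le t\}-\pi_t(x)=A(x)+\varepsilon_x1_W(x),
$$
where
$$
A=\tfrac12(\Delta_{t^-}+\Delta_{t^+})+\{\tfrac12(\pi_{t^-}+\pi_{t^+})-\pi_t\}.
$$
The term in braces is $O(N^{-2})$, because $F_V$ has a bounded second derivative. It vanishes when $|s|>S$, and $R^{k-1}N^{-2}\le1$ for large $n$. So $A$ satisfies (3.6). Until $M$ is fixed in Step 3, constants are independent of $M$.

Let $\mathcal P$ be the space of polynomials in $(y,s)$ of degree less than $r$. Let $\|q\|_d$ be the maximum of $|q|$ over $|y-d|_\infty\le2$, $|s|\le S$, and let $\|\cdot\|_d^*$ be the dual norm. Put $W_d=\{x\in W:y-d\in[-\frac12,\frac12)^{k-1}\}$. Define linear functionals on $\mathcal P$ by
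$$
\mathcal A_d(q)=\sum_xA(x)\chi(y-d)q(y,s),\qquad\mathcal W_d(q)=\sum_{x\in W_d}\varepsilon_xq(y,s).
$$
By (3.6), $\|\mathcal A_d\|_d^*\le C_1$.

*Step 2: The points of $W_d$ are well spread.* We show that, for large $M$,
$$
\sum_{x\in W_d}|q(y,s)|\ge c_1M\|q\|_d\quad\text{for all }q\in\mathcal P. \tag{3.10}
$$

Given $x'$, let $x_1$ be one of the $r$ integers nearest to $\omega(x',t)$. The density of $\gamma(J+V)$ at a point $t'\in[t^-,t^+]$ is
$$
\gamma^{-1}\sum_iP(J=i)F_V'(t'/\gamma-i).
$$
The weights $F_V'(t'/\gamma-i)$ sum to 1, and vanish unless $|\gamma i-t'|\le c_0/8$.

Take such an $i$, and condition on $U'$, with $|U'|$ less than a small constant. The event $J=i$ then says that $U_1$ lies in an interval of length at least $\gamma/C_0$ inside $[-r-1,r+1]$. Since $\nu\ge2r+4$, the density $B$ is bounded below there. Hence $\pi_{t^+}(x)-\pi_{t^-}(x)\ge c/N$ at each of these $r$ points.

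The values of $s$ at these points are bounded and are at least $c_0$ apart. By Lagrange interpolation, the sum of $q^2$ over them is at least $c\int_{-1}^1q(y,s)^2\,ds$.

Let $\chi_0$ be a nonzero smooth function with values in $[0,1]$, supported in $(-\frac12,\frac12)^{k-1}$. Sum over $x'$, compare the Riemann sum with its integral, and use the equivalence of norms on $\mathcal P$. This gives
$$
\sum_x\{\pi_{t^+}(x)-\pi_{t^-}(x)\}\chi_0(y-d)\,q^2\ge cN^{-1}R^{k-1}\|q\|_d^2=cM\|q\|_d^2 .
$$
Now $1_W=\pi_{t^+}-\pi_{t^-}+\Delta_{t^+}-\Delta_{t^-}$. So (3.6) gives $\sum_{W_d}q^2\ge(cM-C)\|q\|_d^2$. Since $|q|\le\|q\|_d$ on $W_d$, (3.10) follows.

*Step 3: Choice of signs.* Allow the $\varepsilon_x$, for the moment, to range over $[-\frac12,\frac12]$. Then $\mathcal W_d$ ranges over a compact convex set with support function $\frac12\sum_{W_d}|q|$. By (3.10), this set contains the $\|\cdot\|_d^*$-ball of radius $c_1M/2$.

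For a functional in that ball, choose an extreme point of the set of vectors $(\varepsilon_x)$ that represent it. At most $\dim\mathcal P$ of its coordinates differ from $\pm\frac12$. Rounding these changes the functional by at most $\dim\mathcal P$ in norm.

Let $e$ be the first unit vector of $\mathbb Z^{k-1}$. We have $\|\cdot\|_d^*\le C_2\|\cdot\|_{d-e}^*$. Fix $M$ so that $c_1M/2\ge C_1+C_2\dim\mathcal P$.

Run through each line parallel to $e$ in the cube $|d|_\infty\le n$. Start with $\mathcal R_{d-e}=0$ at the first point, and define
$$
\mathcal R_d=\mathcal R_{d-e}+\mathcal A_d+\mathcal W_d .
$$
If $\|\mathcal R_{d-e}\|_{d-e}^*\le\dim\mathcal P$, then $-(\mathcal R_{d-e}+\mathcal A_d)$ lies in the ball above. We can therefore choose the signs on $W_d$ so that $\|\mathcal R_d\|_d^*\le\dim\mathcal P$. By induction this bound holds throughout the cube.

Choose the remaining signs arbitrarily. None of the choices depends on $\mu$.

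*Step 4: Summation by parts.* The left-hand side of (3.9) equals
$$
\sum_d\Big\{\sum_xA(x)\chi(y-d)F(y,s)+\sum_{x\in W_d}\varepsilon_xF(y,s)\Big\}.
$$
By (3.8), the terms with $|d|_\infty>n$ contribute an exponentially small amount.

Let $F_d\in\mathcal P$ be the Taylor polynomial of $F$ at $(d,0)$. By (3.8), $F-F_d=O(H^{-\eta r})$ when $|y-d|_\infty\le3$ and $|s|\le S$. Each $d$ involves $O(R^{k-1})$ lattice points. So replacing $F$ by $F_d$, for all $|d|_\infty\le n$, costs $O(n^{2k}H^{-\eta r})=O(n^{-\kappa})$.

What remains, along each line, is
$$
\sum_d(\mathcal R_d-\mathcal R_{d-e})(F_d)=\sum_d\mathcal R_d(F_d-F_{d+e})+\text{an end term}.
$$
The end term is exponentially small, by (3.8). Also $\|F_d-F_{d+e}\|_d=O(H^{-\eta r})$. Summing over all lines gives (3.9). $\square$

Since $N\to\infty$, the function $\tilde\lambda$ is strictly increasing in each coordinate, and $|\tilde\lambda-\tau|\le C$.

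### 3.5. Proof of Theorem 1

#### 3.5.1. Proof of part (i)

Choose $\ell$ as in Lemma 1(ii), apply Lemma 3 with $R=H$, and put $L=\lambda(T)/n$. Monotonicity and (2.1) follow from Lemma 3(i).

Take $t=n\theta(\mu)$. By (3.1) and Lemma 1,
$$
P_\mu(L\le\theta)-(1-\alpha)=\sum_d\sum_x\Delta_t(x)\chi(y-d)F(y,s)+O(n^{-\kappa}).
$$
By (3.6) and (3.8), the inner sum is at most $CH^{-k}\exp(-c|d-hET'|^2)$ in absolute value. Summing over $d$ gives (2.2). $\square$

#### 3.5.2. Proof of part (ii)

The hypothesis and the central limit theorem provide a lattice point $x$ with $\bar x-\mu^0=O(h)$ and $L(x)-\theta(\mu^0)=O(h)$. There is then a point $\mu^*=\mu^0+ue_1$, with $u=O(h)$, such that $\theta(\mu^*)=L(x)$.

The law of $T$ is continuous in $\mu$ in total variation. So, as $\mu_1$ increases through $\mu_1^*$, the coverage jumps by
$$
P_{\mu^*}\{L=\theta(\mu^*)\}\ge P_{\mu^*}(T=x).
$$
By (3.3) this is at least $cn^{-k/2}$. The supremum in (2.2) is at least half the jump. $\square$

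### 3.6. Proof of Theorem 2

#### 3.6.1. Proof of part (i)

*Step 1: Coverage.* Assume that $\delta<\frac12$, and take $\eta=\delta/k$. Choose $\ell$ as in Lemma 1(iii), and put
$$
\tau_-(x)=n\ell(\bar x;h),\qquad\tau_+(x)=n\ell(\bar x;-h).
$$
Apply Lemmas 3 and 4 to each of these functions, with the same $M$ and $t_0$. Put $L_\pm=\tilde\lambda_\pm(T)/n$. These limits are monotone and satisfy (2.1). Also $L_-<L_+$, because $\tau_+-\tau_-\ge cH$.

The function in Lemma 1(i) corresponding to $\tau_-$ is $G_-(s)=G(s,h)$. For $\tau_+$, substitute $-\zeta$ for $\zeta$ and use $g(-\zeta;h)=g(\zeta;-h)$. This shows that the corresponding function is $G_+(s)=1-G(-s,-h)$.

Suppose that $t_m\le n\theta(\mu)<t_{m+1}$, and put $s=h(t_m-n\theta)$. Since $\tilde\lambda_\pm$ take values in the grid, (3.1), (3.9) and Lemma 1 give
$$
P_\mu(L_-\le\theta<L_+)=\Gamma(s,h)+O(n^{-\kappa})=1-\alpha+O(s^2+n^{-\kappa}).
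$$
Here $s^2\le(h/N)^2=M^2n^{-k+\eta(k-1)}$. This proves (2.3).

*Step 2: Length.* The functions $G_\pm$ have bounded derivatives, since $G_0'=O(h)$. So the distribution function of $H(L_\pm-\theta)$ differs uniformly from $G_\pm$ by $O(h/N)$.

We have $|L_\pm-\theta(\bar X)|\le Ch$, and $\theta$ is Lipschitz. Hence, for both distributions, the region $|s|>\log n$ contributes less than any power of $n^{-1}$ to the mean. Therefore
$$
E_\mu(L_+-L_-)=h\int s\,d(G_+-G_-)(s)+O(h^2N^{-1}\log n).
$$
The remainder is $O(n^{\delta-3/2})$, since $k\ge2$. The main term equals
$$
E\int\{\ell(\cdot\,;-h)-\ell(\cdot\,;h)\}(\mu+h\zeta+h^2U/w)\,g(\zeta;h)\,d\zeta .
$$
The difference in braces is $2zh\,\sigma\circ\Pi+O(h^3)$, and $\int\zeta g\,d\zeta=O(h)$. So the main term is $2z\sigma h+O(h^3)$, which gives (2.4). $\square$

#### 3.6.2. Proof of part (ii)

Let $\mu^0$ be the given interior point, and put $\mu(u)=\mu^0+uhe_1$ for $0\le u\le1$. Define
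$$
\mathcal X=\{x\in\mathbb Z^k:|\bar x-\mu^0|\le Ch(\log n)^{1/2}\}.
$$
For large $C$, we have $P_{\mu(u)}(T\notin\mathcal X)\le n^{-k-1}$ for all $u$.

The set $\mathcal X$ has $O\{(n\log n)^{k/2}\}$ elements. So there is an interval $I\subset[0,1]$, of length at least $c(n\log n)^{-k/2}$, on which $\theta\{\mu(u)\}$ avoids all the values $L_\pm(x)$ with $x\in\mathcal X$.

The set $\mathcal C$ of points of $\mathcal X$ whose interval covers $\theta\{\mu(u)\}$ is then the same for all $u\in I$. On $I$ the coverage equals $p(u)+O(n^{-k-1})$, where $p(u)=P_{\mu(u)}(T\in\mathcal C)$.

Let $Z$ be $\bar X_1$ standardised under $\mu(u)$. The score for $u$ is $(w_1/v_1)^{1/2}Z$, and its derivative is $-w_1/v_1+O(h|Z|)$. Hence
$$
p''(u)=(w_1/v_1)\,E_{\mu(u)}\{1_{\mathcal C}(T)(Z^2-1)\}+O(h).
$$

The likelihood ratios of $\mu(u)$ to $\mu^0$ are bounded in $L^2$. So the hypothesis on $L_\pm$ holds under $\mu(u)$, uniformly in $u$. For $u\in I$, the event $T\in\mathcal C$ therefore differs from $|Y|\le z$ by an event of probability $o(1)$, where $Y=H[\hat\theta-\theta\{\mu(u)\}]/\sigma$.

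The pair $(Z,Y)$ is asymptotically normal with unit variances. Its squared correlation $\varrho^2=(\partial_1\theta)^2v_1/(w_1\sigma^2)$ is bounded away from zero. By uniform integrability,
$$
p''(u)=-2(w_1/v_1)\,\varrho^2z\phi(z)+o(1)\le-c\qquad(u\in I).
$$
Thus $p$ differs from $1-\alpha$ by at least $c|I|^2$ at some point of $I$. $\square$

### 3.7. Proofs of Theorem 3 and the Corollary

For Theorem 3, choose $\ell$ as in Lemma 1(ii). Apply Lemma 4 with $\eta=\frac14$ and $t_0=n\theta_0$, and put $L=\tilde\lambda(T)/n$. By (3.1) and (3.9),
$$
P_\mu(L\le\theta_0)=E_\mu\pi_{n\theta_0}(T)+O(n^{-\kappa}).
$$
Lemma 1 gives $E_\mu\pi_{n\theta(\mu)}(T)=1-\alpha+O(n^{-\kappa})$, and $\pi_t$ is nondecreasing in $t$. Both assertions follow.

For the Corollary, observe that the preceding constructions remain valid when $\alpha$ is a smooth function of $\mu$. One takes $a_1=-(z\sigma)\circ\Pi$, and the proof of Lemma 1 is unchanged. The bounds are uniform in any further compact parameter on which this function depends smoothly, just as they are in $w$.

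Take boxes $K\subset K_1\subset K_2\subset(0,1)^k$, each in the interior of the next. Let $\alpha_0>0$ be small. Choose a smooth function $\alpha(\mu)\in[\alpha_0,\alpha]$ that equals $\alpha$ on $K$ and $\alpha_0$ outside $K_1$.

Apply the construction on $K_2$, with level $\alpha(\mu)-\delta_n$. Here $\delta_n=O(n^{-1})$ is the error bound in the relevant theorem, with its constant taken uniformly over shifts of the level in $[0,\alpha_0/2]$. The resulting procedure is conservative on $K_2$, and on $K$ its error is at most $2\delta_n$.

If $\mu\notin K_2$, then $P_\mu(\bar X\in K_1)\to0$ uniformly. When $\bar X\notin K_1$, we also have $\Pi(\bar X)\notin K_1$. Each limit then lies on the appropriate side of $\hat\theta$, at distance at least $\{cz_{\alpha_0}-o(1)\}h$, where $c$ does not depend on $\alpha_0$.

Since $\hat\theta$ is unbiased and $n\operatorname{var}\hat\theta$ is bounded on $[0,1]^k$, Chebyshev's inequality bounds the probability of non-coverage by $Cz_{\alpha_0}^{-2}+o(1)$. This is less than $\alpha$ if $\alpha_0$ is small. The same bound applies to the test, since $L>\theta_0\ge\theta(\mu)$ implies non-coverage. $\square$

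### 3.8. Proof of Theorem 4

*Step 1: A rational tangent.* Write $\tau(x)=nL$, regarded as a function of real $x$ with $\bar x\in K$. Its second derivatives are $O(h^3)$, and
$$
\partial_2\tau/\partial_1\tau=(n_1/n_2)\{1-zh(\partial_2\sigma-\partial_1\sigma)(\bar x)+O(h^2)\}.
$$
The function $\sigma$ is uniformly strictly concave. So, along a fixed segment in the interior of $K$ with direction $(-1,1)$, this ratio takes every value in an interval of length at least $ch$. That interval lies within $Ch$ of $\rho_0$.

We claim that the interval contains a fraction with denominator at most $Q=MH^{1/2}$, if $M$ is large. Otherwise it lies between consecutive Farey fractions of order $Q$. Let these be $p/q$ and $p'/q'$, labelled so that $q\le q'$. Then $q'\ge Q/2$ and $1/(qq')\ge ch$, so $q\le2/(chQ)$. Hence
$$
q^2|\rho_0-p/q|\le Chq^2+q/q'=O(M^{-2}).
$$
For large $M$ this contradicts the assumption on $\rho_0$.

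Thus $\nabla\tau\cdot(-p,q)=0$ at some point whose image $\bar x$ lies on the segment, where $p$ and $q$ are positive integers of size $O(H^{1/2})$.

*Step 2: The resulting change in coverage.* Let $x^0$ be a lattice point nearest to that point. Consider the points $x^0+l(-p,q)$, for integers $0\le l\le H/q$. They lie within $O(H)$ of $x^0$. By Taylor's formula, their values of $\tau$ lie in an interval $(t_-,t_+]$ of length $O(h)$.

Choose $\mu^\pm=\bar x^0+u_\pm e_1$ so that $n\theta(\mu^\pm)=t_\pm$. Then $u_\pm=O(h)$ and $u_+-u_-=O(h^3)$. The laws of $T$ under $\mu^+$ and $\mu^-$ therefore differ by $O(n^{-1})$ in total variation. By (3.3),
$$
P_{\mu^+}(nL\le t_+)-P_{\mu^-}(nL\le t_-)\ge c\,(H/q)\,n^{-1}-Cn^{-1}\ge c'n^{-3/4}.
$$
The two probabilities on the left are the coverages at $\mu^+$ and $\mu^-$. $\square$
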